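\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RK}{\mathcal{R}_K}
\title{\bf Critical Curvature for PBHs and GWs\\ in Dilaton-Axion Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical examples show that two-stage dilaton-axion inflation produces primordial black holes (PBHs) and gravitational waves (GWs) when $3\alpha\lesssim0.05$. We find the dependence of the axion-induced peak on $\alpha$ analytically, in the limit of a long, slowly rolling second stage. For the polynomial attractor of Kallosh and Linde, the logarithm of the peak height grows as $(\mu/\alpha)^{2/3}$ at small $\alpha$. For general non-resonant dilaton potentials we find the optimal exponent $\gamma(\alpha)$ in the amplification $(H_1/H_2)^{\gamma}$, where $H_{1,2}$ are the Hubble rates of the two stages. It is positive precisely for $3\alpha<1$. We give explicit models that approach this exponent, and so extend PBH production with a quadratic axion potential to $3\alpha<1$. With a periodic hilltop potential the same models have a large peak for every $3\alpha<4$, including the string values $3\alpha=1,2,3$. For $3\alpha\geq4$ the spectrum grows at most as $k^n$ with $n=1-\sqrt{1-4/(3\alpha)}$, and this exponent is also optimal.
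\end{abstract}

\section{Introduction}

The scalar manifold of an $\alpha$-attractor is a hyperbolic plane with K\"ahler curvature $\RK=-2/(3\alpha)$ \cite{KLR}. In $\mathcal N=1$ supergravity $\alpha$ is a free parameter, while string theory and maximal supergravity select $3\alpha=1,\dots,7$ \cite{FK}. If both the dilaton and the axion are light, they can drive two successive stages of inflation \cite{Hyper}.

Braglia et al.\ \cite{Braglia} found numerically that a model with two such stages has a peak in the curvature spectrum high enough to form PBHs. Kallosh and Linde \cite{KL} identified this model as a polynomial $\alpha$-attractor \cite{Poly} and embedded it in supergravity. They attributed the sensitivity of the peak to $\alpha$ to a tachyonic mass term, proportional to $\RK$, at the turn between the stages. The examples in these papers have $3\alpha\lesssim0.05$. Ref.~\cite{KL} gives no formula for the peak, and leaves open how far the curvature can be lowered towards the string values.

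Related work has treated peaks in disk variables \cite{Iacconi}, their non-Gaussianity \cite{IM}, and transitions into hyperinflation for rotationally symmetric potentials \cite{AT}. Exact spectra are now known for constant turn rates \cite{Huenupi,Putti}. Rapid turns in supergravity tend to require large curvature \cite{Aragam}. At curvature of order one, PBHs can come from a near-inflection point \cite{Dalianis}, possibly assisted by spectator axions \cite{Fibre}. To our knowledge, the range of curvatures for which the dilaton-axion mechanism itself works has not been determined.

We will use several known ingredients. Negative curvature can destabilize a light axion \cite{RT,Cicoli}, and the threshold is that of hyperinflation \cite{Brown,BM}; see \cite{Fake} on the choice of variables. A rolling dilaton tilts the axion spectrum \cite{CEW}. A large kinetic coefficient hides axion fluctuations from the CMB \cite{Linde91,Tadepalli}. A rapidly decreasing one amplifies them \cite{PS,Chen}, through the super-Hubble growth described in \cite{Wands,Leach}.

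Our new results are the following.
\begin{enumerate}
\item We obtain the height, position and width of the peak in the model of \cite{KL} at large curvature (section~\ref{s:large}).
\item We obtain the optimal amplification exponent over dilaton potentials for every $\alpha$, together with explicit models that approach it (sections~\ref{s:shoulder} and \ref{s:optimal}). It changes sign at $3\alpha=1$.
\item We find a second threshold at $3\alpha=4$. Below it, a flat axion potential gives an arbitrarily high peak relative to the CMB. From this value on, the growth of the spectrum obeys an optimal bound (section~\ref{s:string}).
\end{enumerate}
We work in linear perturbation theory and at leading order in the slow-roll parameters of the axion stage. The dilaton is not assumed to roll slowly once it leaves its plateau.

\section{Two-stage models in hyperbolic geometry}

\subsection{The action and its supergravity version}

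We set $M_{\rm Pl}=1$, denote the axion by $\chi$, and reserve $a$ for the scale factor. With $T=e^{-b\vp}+ib\chi$, the Lagrangian is
\be\label{L}
\mathcal L=-3\alpha\frac{|\partial T|^2}{(T+\bar T)^2}-V
=-\frac12(\partial\vp)^2-\frac12e^{2b\vp}(\partial\chi)^2-U(\vp)-A(\chi),
\qquad b^2=\frac{2}{3\alpha}=-\RK .
\ee
The dilaton starts on a plateau at large positive $\vp$ and settles at $\vp=0$, where $U=0$. The axion waits near $\chi_i$ and then drives $N_2$ e-folds of inflation. We define $\Lambda=A(\chi_i)$ and $\ep_\chi=\frac12(A'/A)^2|_{\chi_i}$. Two axion potentials will be used:
\begin{align}
A&=\tfrac12m^2\chi^2: & \frac1{2\ep_\chi}&\simeq N_2, & \frac{A''}{A}&\simeq\frac1{2N_2},\label{quad}\\
A&=\Lambda_0\Big(1-\sin^4\frac{\chi}{f}\Big),\quad \chi_i\ll f: & \frac1{2\ep_\chi}&\simeq\frac{32N_2^3}{f^4}, & \frac{A''}{A}&\simeq-\frac3{2N_2}.\label{hill}
\end{align}

All our potentials are nonnegative, so the supergravity construction of \cite{KL} applies. With a nilpotent superfield $S$ it reads
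\be
K=-3\alpha\ln(T+\bar T)+\frac{F_S^2\,S\bar S}{(T+\bar T)^{3\alpha}V+3W_0^2(1-\alpha)},\qquad W=W_0+F_SS .
\ee
For $\alpha\ge1$ the metric of $S$ stays positive if we set $W_0=0$ and include the small positive vacuum energy in $V$. Other embeddings for arbitrary $\alpha$ are given in \cite{Singular}.

\subsection{Axion fluctuations and the curvature perturbation}\label{s:limit}

We take the limit $\ep_\chi\to0$, $A''/A\to0$ at fixed $b$, $U$ and $\Lambda$. For \eqref{quad} and \eqref{hill} this is the limit of large $N_2$. It is taken before any other limit in this paper.

Suppose first that $A$ is the constant $\Lambda$. Then $\chi=\chi_i$, and the background is that of one field with potential $U+\Lambda>0$. We write
\be
N=\ln a,\qquad v=-\frac{d\vp}{dN},\qquad \ep=\frac{v^2}2<3,\qquad
\Delta=\ln\frac{H_1}{H_2}=\int\ep\,dN,
\ee
where $H_1$ is the Hubble rate far up the plateau and $3H_2^2=\Lambda$. The action is even in $\delta\chi$, so $\delta\chi$ does not mix with $\delta\vp$ or with the metric. Let $\eta=\int_t^\infty dt/a$ be the remaining conformal time and let $X=(k^3/2\pi^2)^{1/2}\delta\chi_k$. Subscripts $\eta$, $N$, $\vp$ on these quantities denote derivatives. Then
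\be\label{mode}
(z^2X_\eta)_\eta+k^2z^2X=0,\qquad z=ae^{b\vp},\qquad X\to\frac{k}{2\pi z}e^{ik\eta}\quad(\eta\to\infty).
\ee
The final axion spectrum is $\cP_\chi(k)=|X(\eta=0)|^2$.

Restoring $A'$ and $A''$ adds mixing terms of order $\sqrt{\ep_\chi}$ and mass terms of order $\ep_\chi$ and $A''/A$. On the plateau they are further suppressed by powers of $e^{-b\vp}$. Hence $\delta\chi$ is unchanged at leading order up to any fixed time, which we choose after the dilaton has settled and the mode has frozen. From then on inflation is of single-field slow-roll type, and $\zeta=\pm\delta\chi/\sqrt{2\ep_\chi}$ is conserved \cite{SS}. The two vacuum oscillators are independent, so
\be\label{Pzeta}
\cP_\zeta(k)=\cP_{\rm dil}(k)+\frac{\cP_\chi(k)}{2\ep_\chi}.
\ee
The dilaton term has no factor $1/\ep_\chi$. Our results concern the second term. Its relative corrections are of order $\ep_\chi$ and $A''/A$, with coefficients that depend on $b$ and grow if the dilaton overshoots to negative $\vp$.

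Three numbers measure how irregular a dilaton history is. With $y_+=\max(y,0)$, they are
\be\label{three}
\Theta=\int|dv|,\qquad \ell=\int(-v)_+\,dN,\qquad \Omega=\int(\ep-1)_+\,dN .
\ee
Here $\Theta$ is the total variation of the velocity, $\ell$ is the distance travelled backwards, and $\Omega$ measures interruptions of inflation. A dilaton that speeds up once and slows down once, without ending inflation, has $\Theta\le2\sqrt2$ and $\ell=\Omega=0$, however large $\Delta$ is. We call a family of models \emph{non-resonant} if these three numbers stay bounded. This allows overshooting and a few oscillations, and excludes prolonged parametric resonance.

\subsection{Polynomial attractors with an exponential shoulder}

The dilaton potential of \cite{KL} is the case $p=2$ of the polynomial attractors
\be\label{poly}
U=V_0\big[1-(1+\vp^2/\mu^2)^{-p/2}\big],\qquad p>0 .
\ee
We now insert an exponential segment between the plateau and the minimum. To have the background in closed form, we specify $H(\vp)$ as in \cite{SB}:
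\be\label{model}
\begin{gathered}
H^2(\vp)=H_1^2\big[1-(1+\sigma^2/\mu^2)^{-p/2}\big],\qquad
\sigma=\frac2\lambda\ln(1+y),\qquad y=\kappa\cosh\frac{\lambda\vp}2,\\
U+\Lambda=3H^2-2H_\vp^2,\qquad \Lambda=3H^2(0).
\end{gathered}
\ee
The parameters satisfy $0<\lambda<\sqrt2$ and $0<\kappa\ll1$. The trajectory $\dot\vp=-2H_\vp$ is an exact solution, and deviations from it in $H(\vp)$ decay as $a^{-3}$ \cite{SB}. On this trajectory
\be\label{v}
v=\lambda\,u(y)\tanh\frac{\lambda\vp}2,\qquad
u=\frac{y}{(1+y)\ln(1+y)}\cdot\frac{p\xi/2}{(1+\xi)^{1+p/2}-(1+\xi)},\qquad \xi=\frac{\sigma^2}{\mu^2}.
\ee
In each fraction the denominator is convex and the numerator is its tangent at zero. Thus $u$ decreases from $1$ to $0$, and $u=1+O(y)$. It follows that
\be
0<v<\lambda,\qquad \Theta\le2\lambda,\qquad \ell=\Omega=0,\qquad \Delta=\ln(1/\kappa)+O(1).
\ee
Also $2H_{\vp\vp}/H=v^2/2+v_\vp\le\lambda^2/2<1$. Therefore $U'=2H_\vp(3H-2H_{\vp\vp})$ is positive for $\vp>0$, and the potential descends monotonically to its minimum.

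For $y\gg1$ the field $\sigma$ is $\vp$ up to a shift, and we recover the plateau of \eqref{poly}. For $\kappa\ll y\ll1$ there is power-law inflation with $\ep=\ep_\lambda\equiv\lambda^2/2$. We call this region the shoulder.

\subsection{Two estimates for the mode functions}

Define
\be
x=\frac k{aH},\qquad g=\frac{H}{2\pi}e^{-b\vp},\qquad Y=-\frac{X_\eta}k,\qquad R=\big(|X|^2+|Y|^2\big)^{1/2}.
\ee
The quantity $g$ is the amplitude at which a mode would freeze in slow roll. Equation \eqref{mode} becomes $X_N=xY$, $Y_N=-xX-2(1-bv)Y$. Hence $(R^2)_N=4(bv-1)|Y|^2$, and
\be\label{R}
(\ln R)_N\le2(bv-1)_+ .
\ee
The next two statements are proved in the appendix.

\paragraph{Inside the horizon.} Set
\be\label{x0}
x_0=2\big[(1+\sqrt6\,b)(1+2\Omega)+b\,\Theta\big],
\ee
and let the subscript $0$ refer to the first time at which $x=x_0$. Then
\be\label{R0}
R_0\le2\sqrt2\,x_0\,g_0 .
\ee

\paragraph{Across the horizon.} Let $I(\eta)=\int_0^\eta d\eta'/z^2$. Suppose that in some limit $zI$ becomes proportional to $\eta^{s+1/2}$ near $\eta=1/k$, with $s>0$. Under conditions (i)--(iii) of appendix~\ref{a:match},
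\be\label{match}
\cP_\chi(k)\simeq C_s\,k^4z^2I^2\Big|_{\eta=1/k},\qquad C_s=\frac{4^s\,\Gamma(1+s)^2}{2\pi^3}.
\ee
Here and below, $\simeq$ means that the ratio of the two sides tends to one. Equation \eqref{match} is a controlled form of the matching used in \cite{Wands,Leach}. The integral $I$ contains all the growth after horizon exit.

\section{Observational predictions}

\subsection{CMB predictions}\label{s:cmb}

On the plateau $v\simeq c\,\vp^{-p-1}$, with $c=p\mu^pV_0/(V_0+\Lambda)$ for \eqref{poly}. The same holds for \eqref{model} with $\vp\to\sigma$ and $c=p\mu^p$. The dilaton term is $\cP_{\rm dil}\simeq H^2/(2\pi v)^2$. If the pivot mode $k_*$ exits $N_e\gg1$ e-folds before the end of the plateau, this term gives the known attractor values \cite{Poly}
\be\label{ns}
1-n_s\simeq\frac{2(p+1)}{(p+2)N_e},\qquad
r\simeq8\,c^{\frac2{p+2}}\big[(p+2)N_e\big]^{-\frac{2(p+1)}{p+2}} .
\ee
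They do not depend on $\alpha$, $\lambda$ or $\kappa$. For $N_e=35$, which corresponds to PBHs of about $10^{18}$~g, one has $n_s\approx0.957$, $0.962$, $0.966$ for $p=2$, $1$, $1/2$.

On these scales $\cP_\chi\simeq g_*^2$, up to the $k^4$ tail of the peak (appendix~\ref{a:shoulder}). Thus \eqref{ns} holds for the full spectrum when $e^{-2b\vp_*}v_*^2\ll2\ep_\chi$ and the peak lies well beyond the CMB scales.

\subsection{The peak at large curvature}\label{s:large}

Consider \eqref{poly} at fixed $V_0$, $\mu$ and $\Lambda$, and let $b\to\infty$. The background does not depend on $b$. By \eqref{mode}, the canonical fluctuation $e^{b\vp}\delta\chi$ has mass squared $bU'+\RK\dot\vp^2$. In slow roll this is $bv(3-bv)H^2$, which turns negative at $bv=3$ \cite{Brown,BM}. Call this time $t_c$, and let $N_c$ be the number of plateau e-folds left after it. Then
\be
\vp_c\simeq\Big(\frac{bc}3\Big)^{\frac1{p+1}},\qquad N_c\simeq\frac{\vp_c^{\,p+2}}{(p+2)c}\simeq\frac{b\vp_c}{3(p+2)} .
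\ee

Appendix~\ref{a:poly} shows that \eqref{match} applies, with $s=bv-3/2$, to modes that exit while $2\le bv\le4$. It also shows that $I$ is asymptotically the same for all of these modes, and that all other modes are exponentially smaller than the peak. At exit $k^2z\simeq H_1^2e^{3N+b\vp}$, which is largest at $bv=3$. Since $C_{3/2}=9/(4\pi^2)$, the maximum of the spectrum is
\be\label{peak}
\cP_\chi^{\rm peak}\simeq\Big(\frac{H_1}{2\pi}\Big)^2
\Big[\,3H_1\int_{t_c}^\infty dt\,\Big(\frac{a_c}{a}\Big)^3e^{b\vp_c-2b\vp}\Big]^2 .
\ee
Next expand $3N+b\vp$ to second order, using $bv_N\simeq3(p+1)/[(p+2)N_c]$. With $k_c=a_cH_1$ and $|\ln(k/k_c)|=O(\sqrt{N_c})$, we find the log-normal shape
\be\label{shape}
\cP_\chi(k)\simeq\cP_\chi^{\rm peak}\exp\Big[-\frac{3(p+1)}{(p+2)N_c}\ln^2\frac k{k_c}\Big].
\ee

The logarithm of the bracket in \eqref{peak} is $b\vp_c-3N_c+O(b)\simeq3(p+1)N_c$. For the model of \cite{KL}, with $p=2$, the result is
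\be\label{law}
\boxed{\ \ln\frac{\cP_\chi^{\rm peak}}{(H_1/2\pi)^2}\simeq18N_c\simeq\Big(\frac{\bar\mu}{\alpha}\Big)^{2/3}\ },
\qquad \bar\mu=\mu\sqrt{\frac{V_0}{V_0+\Lambda}} .
\ee
The PBH mass scales as $k_c^{-2}$ and the GW frequency as $k_c$. Let $M_e$ and $f_e$ be their values for the mode that exits at the end of the plateau. Then
\be
\ln\frac{M_{\rm PBH}}{M_e}\simeq\frac19\Big(\frac{\bar\mu}\alpha\Big)^{2/3},\qquad
\ln\frac{f_{\rm GW}}{f_e}\simeq-\frac1{18}\Big(\frac{\bar\mu}\alpha\Big)^{2/3}.
\ee

These formulas make the $\alpha$-dependence noted in \cite{KL} explicit. The leading growth takes place before the turn and needs no axion velocity. Ref.~\cite{KL} suggested that a smaller $\mu$ might allow a smaller curvature. At large curvature, \eqref{law} shows that it lowers the peak instead.

Equation \eqref{law} is asymptotic. It should not be used as a fit to the examples of \cite{Braglia}, where $b\approx7$, since neither the subleading terms nor the axion motion during the overshoot need be small there.

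\subsection{The spectrum of the shoulder models}\label{s:shoulder}

Now fix any $b$ and consider \eqref{model}. On the shoulder $z\propto\eta^{\nu+1/2}$. We define
\be
\nu=\frac{2b\lambda-3+\ep_\lambda}{2(1-\ep_\lambda)},\qquad
\beta=\frac{2b\lambda-3+\ep_\lambda}{2\ep_\lambda},\qquad
\gamma_\lambda=\max\Big(1+\frac{2b}\lambda-\frac6{\lambda^2},\,-\frac{2b}\lambda\Big).
\ee
The first entry in $\gamma_\lambda$ exceeds the second by $2\beta$, which has the sign of $\nu$. Take $\nu\neq0$, and a mode for which $y\to0$ and $\kappa/y\to0$ at $\eta=1/k$. Appendix~\ref{a:shoulder} shows that \eqref{match} applies with $s=|\nu|$. We label this time by the subscript $k$, so that $k\simeq(1-\ep_\lambda)a_kH_k$.

For $\nu<0$ one has $I\simeq\eta/(2|\nu|z^2)$, and therefore
\be\label{neg}
\cP_\chi\simeq C_{|\nu|}\frac{(1-\ep_\lambda)^2}{4\nu^2}\,H_k^2e^{-2b\vp_k}.
\ee

For $\nu>0$ the integral $I$ is dominated by the approach to the minimum. Put $\omega=\lambda\vp/2$. Up to relative errors $O(y)$, and with a convenient normalization of $a$,
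\be
H=H_2\cosh\omega,\qquad a=(2\sinh\omega)^{-1/\ep_\lambda},\qquad
dt=-\frac{d\omega}{\ep_\lambda H_2\sinh\omega}.
\ee
Taking $e^{-2\omega}$ as the integration variable gives an Euler beta function:
\be
I=\int\frac{dt}{a^3e^{2b\vp}}\simeq\frac2{\ep_\lambda H_2}\int_0^\infty(2\sinh\omega)^{3/\ep_\lambda-1}e^{-4b\omega/\lambda}d\omega
=\frac{B(\beta,3/\ep_\lambda)}{\ep_\lambda H_2}.
\ee
Using $e^{\omega_k}\simeq2H_k/H_2$ in \eqref{match}, we obtain
\be\label{pos}
\cP_\chi\simeq C_\nu\Big[\frac{(1-\ep_\lambda)^2}{2\ep_\lambda}B(\beta,3/\ep_\lambda)\Big]^2H_k^2\Big(\frac{2H_k}{H_2}\Big)^{2\gamma_\lambda}.
\ee

In both cases $\cP_\chi\propto k^{3-2|\nu|}$ along the shoulder. Now fix $y_k$ small enough that these formulas hold within a factor of two for all small $\kappa$. Then $H_k/H_1$ is fixed and $\vp_k=2\Delta/\lambda+O(1)$. Both cases give
\be\label{lower}
\sup_k\cP_\chi\ \ge\ c_\lambda\Big(\frac{H_1}{2\pi}\Big)^2e^{2\gamma_\lambda\Delta},
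\ee
with $c_\lambda>0$ independent of $\kappa$.

If $\nu>3/2$, that is if $b\lambda+\lambda^2>3$, the spectrum decreases along the shoulder. It then has a peak near the scale $k_p$ that exits at the end of the plateau. The value of $N_e\approx\ln(k_p/k_*)$, and hence the PBH mass, is selected by the length $N_2$ of the axion stage.

\subsection{The optimal dependence on the curvature}\label{s:optimal}

The first entry in $\gamma_\lambda$ increases up to $\lambda=6/b$, and the second always increases. The supremum of $\gamma_\lambda$ over $0<\lambda<\sqrt2$ is therefore
\be\label{gamma}
\boxed{\ \gamma(\alpha)=\begin{cases}
\Big|\dfrac{2}{\sqrt{3\alpha}}-1\Big|-1, & 3\alpha\ge\dfrac19,\\[3mm]
1+\dfrac1{9\alpha}, & 3\alpha\le\dfrac19 .
\end{cases}\ }
\ee
We now show that no non-resonant family does better. \emph{For every dilaton history of section~\ref{s:limit} and every $k$,}
\be\label{upper}
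\cP_\chi^{1/2}(k)\le C\,(1+\Delta)\,\frac{H_1}{2\pi}\Big(\frac{H_1}{H_2}\Big)^{\gamma(\alpha)},
\ee
\emph{where $C$ depends only on $\alpha$ and on upper bounds for $\Theta$, $\ell$ and $\Omega$.} By \eqref{lower}, the exponent cannot be reduced for any $\alpha$.

Let $\rho=e^{b\vp}R$. Since $\vp\to0$, we have $\cP_\chi^{1/2}\le\rho(N=\infty)$. Equations \eqref{R} and \eqref{R0} give
\be\label{rho}
\rho_0\le2\sqrt2\,x_0\frac{H_0}{2\pi},\qquad
(\ln\rho)_N\le G(v)\equiv\max(bv-2,\,-bv)\le(bv-2)_++b(-v)_+ .
\ee

\paragraph{The case $3\alpha\ge1$.} Here $b\le\sqrt2$ and $\gamma=G(\sqrt2)\in[-1,0]$. There are three ranges of $v$.
\begin{itemize}
\item For $0<v\le\sqrt2$, both $(bv-2)/\ep$ and $-bv/\ep$ increase with $v$. Hence $G\le\gamma\ep$.
\item For $v>\sqrt2$ we have $v-\sqrt2\le(\ep-1)/\sqrt2$. Hence $G\le\gamma+(\ep-1)\le\gamma\ep+2(\ep-1)$.
\item For $v\le0$ we have $\ep\le\sqrt6\,|v|/2$. Hence $G=b|v|\le\gamma\ep+3|v|$.
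\end{itemize}
Integrating \eqref{rho} gives
\be
\cP_\chi^{1/2}\le2\sqrt2\,x_0\,e^{3\ell+2\Omega}\,\frac{H_0}{2\pi}\Big(\frac{H_0}{H_2}\Big)^{\gamma}.
\ee
Since $1+\gamma\ge0$ and $H_0\le H_1$, this proves \eqref{upper}.

\paragraph{The case $3\alpha<1$.} Here $b>\sqrt2$ and $\gamma>0$. The field $Q=e^{b\vp}X$ obeys $|Q|_N\le b(-v)_+|Q|+x\rho$. Combining this with \eqref{rho} and $(\ln x)_N=\ep-1$, we get
\be\label{master}
\cP_\chi^{1/2}\le\rho_0e^{b\ell}\Big[1+x_0\int_{N_0}^\infty e^{F(N)}dN\Big],\qquad
F(N)=\int_{N_0}^N\big[\max(bv-3,-1)+\ep\big]dN'.
\ee
For $|v|\le\sqrt2$ the integrand of $F$ is at most $\gamma\ep$, by the definition of $\gamma$. For larger $|v|$ it is at most $\gamma\ep+(1+b)(\ep-1)$, again because $|v|-\sqrt2\le(\ep-1)/\sqrt2$. For $|v|\le\sqrt2/b$ it is at most $-1/2$. At all other times $\ep>1/b^2$, and those times last at most $b^2\Delta$ e-folds in total. Thus
\be
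F\le\gamma\Delta+(1+b)\Omega-\tfrac12(N-N_0-b^2\Delta)_+,\qquad
\int_{N_0}^\infty e^FdN\le(2+b^2\Delta)\,e^{\gamma\Delta+(1+b)\Omega}.
\ee
This completes the proof of \eqref{upper}.

\paragraph{The critical curvature.} For the quadratic axion potential, the axion term in \eqref{Pzeta} is $N_2\cP_\chi$. The observed amplitude $\cP_*=2.1\times10^{-9}$ and the limit $r<0.036$ \cite{BK} imply $(H_*/2\pi)^2=r\cP_*/8<9.5\times10^{-12}$. PBH formation needs $\cP_\zeta\sim10^{-2}$, so a large amplification is required.

The exponent $\gamma$ is positive precisely for $3\alpha<1$. For every such $\alpha$ we can choose $\lambda$ with $\gamma_\lambda>0$. By \eqref{lower}, the models \eqref{model} then reach any required height as $\kappa$ decreases. Ignoring prefactors, a gain of $10^8$ in power takes $\Delta\approx6$, $11$, $20$ for $3\alpha=1/3$, $1/2$, $2/3$. The required $\Delta$ diverges as $3\alpha\to1$, so a lower limit on the energy of the second stage removes a neighborhood of this endpoint.

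For $3\alpha\ge1$ there is a simple numerical bound. We have
\be
(\ep-1)-(bv-2)=\tfrac12(v-b)^2+1-\frac1{3\alpha}\ \ge\ 0 .
\ee
Using this in the last inequality of \eqref{rho}, we find for $k\ge x_0k_*$
\be\label{nogo}
N_2\cP_\chi\le N_2\,x_0^2\,e^{2b\ell+2\Omega}\,r\,\cP_* .
\ee
Take $N_2\le60$. For $\Theta\le2\sqrt2$ and $\ell=\Omega=0$, the right-hand side is below $1.4\times10^{-6}$. Even for $\Theta=10$, $\ell=1/2$ and $\Omega=1/4$ it is below $6\times10^{-5}$. For such histories, the fluctuations of a quadratic axion cannot produce PBHs at any of the seven string values.

\subsection{PBHs and GWs at the string values of $\alpha$}\label{s:string}

The hilltop potential \eqref{hill} avoids \eqref{nogo}, because $f$ sets $\ep_\chi$ independently of $N_2$. However, $1/(2\ep_\chi)$ multiplies the axion spectrum on all scales. What matters now is the contrast $\cP_\chi(k)/\cP_\chi(k_*)$, which must exceed $10^{-2}/\cP_*\approx5\times10^6$.

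\paragraph{The case $3\alpha<4$.} The condition for a peak, $b\lambda+\lambda^2>3$, can be met with $\lambda<\sqrt2$ precisely when $b^2>1/2$, that is when $3\alpha<4$. At fixed $N_e$ we have $\vp_*=2\Delta/\lambda+O(1)$. Then \eqref{lower} gives
\be\label{contrast}
\frac{\cP_\chi^{\rm peak}}{g_*^2}\ge{\rm const}\times e^{4\beta\Delta},\qquad
\frac{\cP_\chi^{\rm peak}}{(H_2/2\pi)^2}\ge{\rm const}\times e^{2(b\lambda+\lambda^2-3)\Delta/\ep_\lambda}.
\ee
Both ratios diverge as $\kappa\to0$. The peak therefore rises arbitrarily far above the axion spectrum on the plateau and above that of the second stage.

We can now choose $f$ so that $\cP_\zeta^{\rm peak}\approx10^{-2}$, and $\kappa$ so that $g_*^2/(2\ep_\chi)\ll\cP_*$. The result is a PBH peak, with its induced GWs, together with the attractor predictions \eqref{ns}. The single choice $\lambda=1.4$ works for $3\alpha=1,2,3$, where $4\beta\approx4.0$, $1.6$, $0.54$.

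\paragraph{The case $3\alpha\ge4$.} Now $(\ep-1)-2(bv-1)=\frac12(v-2b)^2+1-2b^2\ge0$. Equations \eqref{R} and \eqref{R0} then give $\cP_\chi\le8x_0^2e^{2\Omega}g_0^2$. Define
\be\label{n}
n=1-\sqrt{1-\frac4{3\alpha}},\qquad\text{so that}\qquad b^2=n\Big(1-\frac n2\Big).
\ee
For every dilaton potential,
\be
\frac d{dN}\ln\frac{g^2}{(aH)^n}=2bv-v^2-n\Big(1-\frac{v^2}2\Big)=-\Big(1-\frac n2\Big)\Big(v-\frac nb\Big)^2\le0 .
\ee
Hence $g_0^2\le g_*^2(k/k_*)^n$ for $k\ge x_0k_*$. If the pivot mode freezes on the plateau, so that $\cP_\chi(k_*)\simeq g_*^2$, the CMB requires $g_*^2/(2\ep_\chi)\le\cP_*$. For any slowly rolling axion it follows that
\be\label{slope}
\boxed{\ \frac{\cP_\chi(k)}{2\ep_\chi}\le8x_0^2e^{2\Omega}\,\cP_*\Big(\frac k{k_*}\Big)^n\ }.
\ee

This exponent is optimal. By \eqref{neg}, a shoulder has slope $3+2\nu=(2b\lambda-\lambda^2)/(1-\ep_\lambda)$. For $3\alpha>4$ the slope equals $n$ at $\lambda=n/b<\sqrt2$. For $3\alpha=4$ it tends to $n=1$ as $\lambda\to\sqrt2$.

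The curvature thus bounds the PBH mass from above and the GW frequency from below. The table shows where the power law $\cP_*(k/k_*)^n$ reaches $10^{-2}$. We use $k_*=0.05\,{\rm Mpc}^{-1}$ and $M_{\rm PBH}\approx30M_\odot\,(k/2.9\times10^5\,{\rm Mpc}^{-1})^{-2}$ \cite{Braglia}.
\begin{center}
\begin{tabular}{c|cccc}
$3\alpha$ & 4 & 5 & 6 & 7\\ \hline
$n$ & 1 & 0.553 & 0.423 & 0.345\\
$\ln(k/k_*)$ & 15 & 28 & 36 & 45\\
$M_{\rm PBH}/M_\odot$ & $40$ & $7\times10^{-10}$ & $3\times10^{-17}$ & $2\times10^{-24}$\\
$f_{\rm GW}/{\rm Hz}$ & $4\times10^{-10}$ & $9\times10^{-5}$ & $0.5$ & $2\times10^{3}$
\end{tabular}
\end{center}
The last three rows are only indicative. The strict bound from \eqref{slope} on $\ln(k/k_*)$ is lower by $n^{-1}\ln(8x_0^2e^{2\Omega})$.

\section{Discussion}

The dependence of PBH production on the hyperbolic geometry, pointed out in \cite{KL}, can be computed. For the original potential it is given at large curvature by \eqref{peak}--\eqref{law}. The very small $\alpha$ needed in \cite{Braglia,KL} is not a limit set by the geometry. Once the dilaton potential is allowed to vary, the limits are $3\alpha=1$ and $3\alpha=4$.

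Both thresholds come from the speed limit $v<\sqrt2$ of accelerated expansion. By \eqref{rho}, a forward-rolling dilaton amplifies the canonical fluctuation only if $bv>2$. By \eqref{R}, the fluctuation of $\chi$ itself grows only if $bv>1$. These conditions are compatible with the speed limit for $|\RK|>2$ and $|\RK|>1/2$, respectively.

Our results have three limitations. First, the upper bounds concern the axion term in \eqref{Pzeta}, for sum-separable potentials and a slowly rolling second stage. They do not constrain inflection points or waterfall transitions. They also weaken if the dilaton oscillates many times, as it does for very small $\mu$ or $\Lambda$ in \eqref{poly}. Second, we have computed linear spectra. PBH abundances also depend on non-Gaussianity and loop corrections, which we have not studied. Third, only the kinetic terms of the models with $3\alpha=1,2,3$ are those of string theory. Their potentials are realized in $\mathcal N=1$ supergravity, and deriving them from a compactification remains open.

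Within this class of models, small-scale observations test the curvature. An axion-induced peak above the envelope \eqref{slope} for $3\alpha=4$ would exclude $3\alpha=4,5,6,7$ together.

\appendix

\section{Proofs of the mode estimates}

\subsection{Inside the horizon}\label{a:sub}

Let $\theta=-k\eta$ and $h=z_\theta/z=(1-bv)/x$. Any solution of the differential equation in \eqref{mode} obeys $X_\theta=Y$ and $Y_\theta=-X-2hY$. Direct differentiation gives
\be
E\equiv z^2\big(R^2+2h\,{\rm Re}\,\bar XY\big),\qquad E_\theta=2h_\theta\,z^2\,{\rm Re}\,\bar XY .
\ee
Let $j$ be the total variation of $h$ since the infinite past, where $h=0$. Then $|h|\le j$, and $E$ lies between $(1\pm j)z^2R^2$. While $j<1$, we therefore have $|d\ln E|\le dj/(1-j)$. Integration yields
\be\label{two}
1-j\ \le\ \frac{zR}{(zR)_{\eta=\infty}}\ \le\ \frac1{1-j}.
\ee

Before $x$ first reaches $x_0$, the decreases of $1/x$ add up to $\int(\ep-1)_+dN/x\le\Omega/x_0$. The total variation of $1/x$ is thus at most $(1+2\Omega)/x_0$. Since $|v|<\sqrt6$,
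\be\label{j}
j\le\frac{(1+\sqrt6\,b)(1+2\Omega)+b\,\Theta}{x_0}.
\ee
This holds for any $x_0$, and the choice \eqref{x0} gives $j\le1/2$. In the vacuum $(zR)_{\eta=\infty}=\sqrt2\,k/2\pi$, and $k/(2\pi z)=xg$. This proves \eqref{R0}.

\subsection{Across the horizon}\label{a:match}

Let $q=k\eta$, and let $Z(q)$ be $zI$ divided by its value at $q=1$. Consider a sequence of backgrounds and wavenumbers with the following properties:
\begin{enumerate}
\item[(i)] $qZ_q/Z\to s+1/2$, uniformly on compact subsets of $q>0$;
\item[(ii)] $Z^{-2}(q)\int_0^qZ^2dq'$ is uniformly bounded for $0<q\le1$;
\item[(iii)] $j\le{\rm const}/q$ for $q\ge1$, uniformly.
\end{enumerate}
We show that \eqref{match} holds along the sequence.

Let $D=I\psi$ be the real solution of the mode equation with $\psi(0)=1$. Since $z^2I_\eta=1$, the equation for $\psi$ is
\be\label{volterra}
\psi_q=-Z^{-2}\int_0^qZ^2\psi\,dq'.
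\ee
The Wronskian of $X$ and $D$ is constant. As $\eta\to0$ we have $z\propto1/\eta$ and $I\propto\eta^3$, so the constant is $X(0)$:
\be\label{wr}
X(0)=z^2(XD_\eta-DX_\eta)=X\psi+z^2I\,(X\psi_\eta-\psi X_\eta).
\ee
Evaluating it at $\eta\to\infty$ instead gives
\be\label{amp}
\cP_\chi=\frac{k^4\mathcal A^2}{4\pi^2},\qquad \mathcal A^2=\lim_{q\to\infty}z^2(D^2+D_q^2).
\ee

By (i), (ii) and Gronwall's inequality, $\psi$ and $\psi_q$ are uniformly bounded on bounded intervals. By (ii), the region $q'<\delta$ contributes at most ${\rm const}\times Z^2(\delta)$ to the integral in \eqref{volterra}, and $Z^2(\delta)\to\delta^{2s+1}$. Every subsequential limit of $\psi$ therefore solves \eqref{volterra} with $Z=q^{s+1/2}$. That solution is unique, so
\be
Z\psi\to2^s\,\Gamma(1+s)\sqrt q\,J_s(q),
\ee
together with its derivative, on compact subsets of $q>0$.

Apply \eqref{two} to $D$ at a large fixed $q$, pass to the limit of the sequence, and then let $q\to\infty$. Condition (iii) and the asymptotics of $J_s$ give
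\be
\mathcal A^2\simeq\frac2\pi\,4^s\,\Gamma(1+s)^2\,z^2I^2\big|_{q=1}.
\ee
Together with \eqref{amp}, this is \eqref{match}.

In the two applications below we write
\be\label{I}
I=\int_N^\infty\frac{e^{-3N'-2b\vp}}{H}\,dN'.
\ee
The logarithmic derivative of the integrand is $\varrho(v)=2bv-3+v^2/2$.

\subsection{The polynomial attractor at large $b$}\label{a:poly}

Put $\bar v=U'/(U+\Lambda)$. The background equation is $v_N=(3-\ep)(\bar v-v)$, so
\be
(\bar v-v)_N=\bar v_N-(3-\ep)(\bar v-v).
\ee
On the plateau $\bar v_N$ is positive and slowly varying. The attractor solution therefore has $v\simeq\bar v$ and $v_N\simeq\bar v_N>0$.

Fix a time $t_1$, independent of $b$, before which $v$ increases and $\ep<1/2$. We take it as the end of the plateau and set $a(t_1)=1$. Since $\Lambda>0$, the dilaton settles exponentially fast, and $\Theta$, $\ell$, $\Omega$ are finite constants. Note that $N_c\propto b^{(p+2)/(p+1)}\gg b$.

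Consider modes with $bv\to w\in[2,4]$ at $q=1$. Over any bounded number of e-folds around this time, $bv\to w$, $\ep\to0$ and $aH\eta\to1$. Hence $z\propto\eta^{w-1}$ in the limit. From $q=1$ until $t_1$ we have $\varrho\ge1$, and after $t_1$ the field $\vp$ is bounded. So $I$ is dominated by much later times, is asymptotically independent of the mode, and equals $e^{O(b)}$. This proves (i) with $s=w-3/2$.

For $\eta_1\le\eta\le1/k$, both $z$ and $I$ increase with $\eta$. For $\eta\le\eta_1$ we have $zI=e^{O(b)}\eta^2$. The expression in (ii) is thus at most $q+e^{O(b)}k\eta_1$. The last term tends to zero, because $-\ln(k\eta_1)$ is of order $N_c$. For $q\ge1$, both $1/x$ and $bv/x$ increase with time, so $j\le5/x$. This proves (iii).

The factor $C_s$ is continuous and positive on this range. By contrast, $e^{3N+b\vp}$ loses a factor $e^{-{\rm const}\,N_c}$ if $w\neq3$. The maximum over these modes is therefore \eqref{peak}.

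For the remaining modes we use \eqref{master}, with $x_0=O(b)$. Let
\be
\Sigma=\int_{t_c}^{t_1}(bv-3)\,dN=b\vp_c-3N_c+O(b).
\ee
Times after $t_1$, and the term $\ep$, add at most $O(b)$ to $F$. For shorter modes, $N_0$ is later than the plateau time at which $bv=7/2$, so $F$ misses a fixed fraction of $\Sigma$. For longer modes, $F\le\Delta$ before $t_c$. After $t_c$ it contains the negative contribution of $2<bv<3$, which is also a fixed fraction of $\Sigma$.

In both cases $F\le(1-\delta)\Sigma+O(b)$, with $\delta>0$ independent of $b$. The integral over $N$ adds only a power of $b$, since $F$ is negative and decreases at a fixed rate after polynomially many e-folds. The amplitude in \eqref{peak} is $e^{\Sigma+O(b)}H_1$, so these modes are exponentially smaller.

\subsection{The shoulder models}\label{a:shoulder}

Since $0\le\ep\le\ep_\lambda<1$, we always have $1\le aH\eta\le1/(1-\ep_\lambda)$. Together with \eqref{j}, this proves (iii). Near $q=1$, equation \eqref{v} gives $v\to\lambda$, and dominated convergence gives $aH\eta\to1/(1-\ep_\lambda)$. Hence $z\propto\eta^{\nu+1/2}$ in the limit. The function $\varrho$ increases for $v\ge0$, and $\varrho(\lambda)=2\nu(1-\ep_\lambda)$.

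Suppose $\nu<0$. Then $-3\le\varrho\le\varrho(\lambda)<0$ at all times. Dominated convergence in \eqref{I} gives $I\simeq\eta/(2|\nu|z^2)$, which is (i) with $s=|\nu|$. Moreover, $zI$ is within constant factors of $e^{-2N-b\vp}/H$. This quantity increases with $\eta$, because $bv+\ep-2<(\ep-1)/2<0$. This proves (ii).

Suppose $\nu>0$. Fix $\vp_1$ so large that $\varrho$ exceeds a positive constant between $q=1$ and $\vp=\vp_1$. This interval becomes infinitely long, so $I$ is asymptotically constant near $q=1$. This is (i) with $s=\nu$. On the same interval $bv>(3-\ep)/2>1$, so $zI$ increases with $\eta$. For $\vp<\vp_1$, both $H/H_2$ and $e^{b\vp}$ are uniformly bounded above and below. There $zI$ is within constant factors of a multiple of $\eta^2$. This proves (ii).

Finally, consider modes with $k\ll k_p$. Evaluate \eqref{wr} at a fixed small value of $y$, where $\eta\sim1/k_p$. Equation \eqref{volterra} gives $\psi=1+O(k^2\eta^2)$ and $\psi_\eta=O(k^2\eta)$. The mode has frozen on the plateau at the amplitude $g_k$, and integrating \eqref{mode} from horizon exit gives $X_\eta=O(k^2\eta X)$. Therefore
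\be
\cP_\chi^{1/2}=g_k\big[1+o(1)+O(k^2\eta\,z^2I)\big].
\ee
At the chosen time $g_k\le{\rm const}/(\eta z)$, and by \eqref{match} $zI/\eta^2$ is at most of the order of the peak amplitude. The last term thus contributes at most ${\rm const}\times(k/k_p)^4\,\cP_\chi^{\rm peak}$ to the power. This is the tail mentioned in section~\ref{s:cmb}.

\begin{thebibliography}{99}
\bibitem{KLR} R.~Kallosh, A.~Linde and D.~Roest, \emph{Superconformal inflationary $\alpha$-attractors}, arXiv:1311.0472.
\bibitem{FK} S.~Ferrara and R.~Kallosh, \emph{Seven-disk manifold, $\alpha$-attractors and B-modes}, arXiv:1610.04163.
\bibitem{Hyper} A.~Linde, D.-G.~Wang, Y.~Welling, Y.~Yamada and A.~Ach\'ucarro, \emph{Hypernatural inflation}, arXiv:1803.09911.
\bibitem{Braglia} M.~Braglia, D.~K.~Hazra, F.~Finelli, G.~F.~Smoot, L.~Sriramkumar and A.~A.~Starobinsky, \emph{Generating PBHs and small-scale GWs in two-field models of inflation}, arXiv:2005.02895.
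\bibitem{KL} R.~Kallosh and A.~Linde, \emph{Dilaton-axion inflation with PBHs and GWs}, arXiv:2203.10437.
\bibitem{Poly} R.~Kallosh and A.~Linde, \emph{Polynomial $\alpha$-attractors}, arXiv:2202.06492.
\bibitem{Iacconi} L.~Iacconi, H.~Assadullahi, M.~Fasiello and D.~Wands, \emph{Revisiting small-scale fluctuations in $\alpha$-attractor models of inflation}, arXiv:2112.05092.
\bibitem{IM} L.~Iacconi and D.~J.~Mulryne, \emph{Multi-field inflation with large scalar fluctuations: non-Gaussianity and perturbativity}, arXiv:2304.14260.
\bibitem{AT} A.~Ashoorioon and N.~Talebizadeh, \emph{Primordial black holes from hyperinflation to slow-roll inflation and back}, arXiv:2612.37263.
\bibitem{Huenupi} J.~Huenupi, C.~Mu\~noz, G.~A.~Palma and S.~Sypsas, \emph{Pushing the primordial frontier: exact linear solutions in multifield inflation}, arXiv:2606.18248.
\bibitem{Putti} M.~Putti and D.~Roest, \emph{Exact multifield perturbations beyond de Sitter}, arXiv:2612.29224.
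\bibitem{Aragam} V.~Aragam, R.~Chiovoloni, S.~Paban, R.~Rosati and I.~Zavala, \emph{Rapid-turn inflation in supergravity is rare and tachyonic}, arXiv:2110.05516.
\bibitem{Dalianis} I.~Dalianis, A.~Kehagias and G.~Tringas, \emph{Primordial black holes from $\alpha$-attractors}, arXiv:1805.09483.
\bibitem{Fibre} M.~Cicoli, D.~L.~Lorenzoni, E.~McDonough and F.~G.~Pedro, \emph{Spectator axions in string inflation and primordial black holes}, arXiv:2607.27361.
\bibitem{RT} S.~Renaux-Petel and K.~Turzy\'nski, \emph{Geometrical destabilization of inflation}, arXiv:1510.01281.
\bibitem{Cicoli} M.~Cicoli, V.~Guidetti, F.~G.~Pedro and G.~P.~Vacca, \emph{A geometrical instability for ultra-light fields during inflation?}, arXiv:1807.03818.
\bibitem{Brown} A.~R.~Brown, \emph{Hyperbolic inflation}, arXiv:1705.03023.
\bibitem{BM} T.~Bjorkmo and M.~C.~D.~Marsh, \emph{Hyperinflation generalised}, arXiv:1901.08603.
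\bibitem{Fake} M.~Cicoli, V.~Guidetti, F.~Muia, F.~G.~Pedro and G.~P.~Vacca, \emph{A fake instability in string inflation}, arXiv:2107.12392.
\bibitem{CEW} E.~J.~Copeland, R.~Easther and D.~Wands, \emph{Vacuum fluctuations in axion-dilaton cosmologies}, hep-th/9701082.
\bibitem{Linde91} A.~Linde, \emph{Axions in inflationary cosmology}, Phys.\ Lett.\ B {\bf 259} (1991) 38.
\bibitem{Tadepalli} S.~C.~Tadepalli, \emph{Axions on a hyperbolic ride: geometric suppression of CMB isocurvature and a blue-tilted spectrum}, arXiv:2601.22221.
\bibitem{PS} S.~Pi and M.~Sasaki, \emph{Primordial black hole formation in non-minimal curvaton scenario}, arXiv:2112.12680.
\bibitem{Chen} C.~Chen et al., \emph{Growth of curvature perturbations for PBH formation \& detectable GWs in non-minimal curvaton scenario revisited}, arXiv:2305.12325.
\bibitem{Wands} D.~Wands, \emph{Duality invariance of cosmological perturbation spectra}, gr-qc/9809062.
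\bibitem{Leach} S.~M.~Leach, M.~Sasaki, D.~Wands and A.~R.~Liddle, \emph{Enhancement of superhorizon scale inflationary curvature perturbations}, astro-ph/0101406.
\bibitem{Singular} R.~Kallosh and A.~Linde, \emph{Singular $\alpha$-attractors}, arXiv:2512.02969.
\bibitem{SS} M.~Sasaki and E.~D.~Stewart, \emph{A general analytic formula for the spectral index of the density perturbations produced during inflation}, astro-ph/9507001.
\bibitem{SB} D.~S.~Salopek and J.~R.~Bond, \emph{Nonlinear evolution of long-wavelength metric fluctuations in inflationary models}, Phys.\ Rev.\ D {\bf 42} (1990) 3936.
\bibitem{BK} BICEP/Keck Collaboration, Phys.\ Rev.\ Lett.\ {\bf 127} (2021) 151301, arXiv:2110.00483.
\end{thebibliography}

\end{document}
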